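\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jx}{\langle\xi\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{On the Dirac Spectrum of Closed semi-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
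\noindent
We show that on a closed semi-Riemannian manifold without complete null geodesics every operator of Dirac type has a canonical discrete spectrum. It is the limit of the spectra of the Wick rotated operators, whichever fundamental symmetry is used to rotate. The spectral action, defined as a sum over these eigenvalues, converges and has the full Chamseddine--Connes expansion. In particular the eigenvalues determine the dimension, the volume and the Einstein--Hilbert action. The Atiyah--Singer index formula holds as well. The metrics in question form an open set. In dimension at least four it meets every homotopy class of time-orientable Lorentzian metrics, and every finite time slab of a spatially compact globally hyperbolic spacetime embeds isometrically into such a manifold.
\end{abstract}

{\small \bf Mathematics Subject Classification (2020):} 58B34, 58J50, 58J20, 53C50

\section{Introduction}

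The Dirac operator of a closed Riemannian spin manifold has discrete spectrum, and much of noncommutative geometry rests on what can be read off from it. The zero modes give the $\hat A$-genus. The large eigenvalues give the dimension, the volume and the Einstein--Hilbert action (see \cite{Ka,KW}). The spectral action principle \cite{CC} postulates that the bosonic action of a physical model is a sum $\sum_\lambda f(\lambda^2/\Lambda^2)$ over the eigenvalues.

Strohmaier \cite{St} described closed semi-Riemannian spin manifolds by spectral triples on Krein spaces. He computed dimension, signature and volume with the help of an admissible fundamental symmetry, which amounts to a Wick rotation, and he asked whether the Einstein--Hilbert action can be obtained too. The basic difficulty is that there seems to be no spectrum to sum over. The Dirac operator is not elliptic, and the eigenvalues of its elliptic substitutes depend on the fundamental symmetry.

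Later progress has mostly concerned other classes of manifolds. Dang and Wrochna \cite{DW} found the scalar curvature in the complex powers of the wave operator on non-trapping Lorentzian scattering spaces. This was extended to Dirac operators in \cite{DVW} and to all signatures in \cite{Ky}. These are theorems about Schwartz kernels on the diagonal, and they do not express the action through eigenvalues. Discrete spectra are known in the presence of symmetry, for instance for the Killing flow of a stationary spacetime \cite{SZ} and for quasi-Fuchsian anti-de Sitter manifolds \cite{DGM}. B\"ar and Strohmaier \cite{BS} proved an index theorem for globally hyperbolic manifolds with Cauchy boundary, and remarked that no such theorem should be expected for closed Lorentzian manifolds. Spectral asymptotics for selfadjoint extensions of the wave operator on Lorentzian two-tori are listed as an open problem in \cite{CL}; see \cite{Ta} for related operators on the circle.

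We show here that the Riemannian results above have exact counterparts on a closed manifold of any signature $(n,k)$, provided that \emph{no null geodesic is complete}. We call $\lambda$ an eigenvalue of the Dirac operator $D$ if $Du=\lambda u$ for a distribution $u\neq0$ which is singular only along forward complete null geodesics. This definition involves no auxiliary structure. The eigenvalues form a discrete subset of $\cz$, and they are the limits of the eigenvalues of the Wick rotated operators for every admissible fundamental symmetry (Theorem \ref{spectrum}). They are therefore invariants of the smooth semi-Riemannian spectral triple. The index of $D$ is given by the Atiyah--Singer formula (Theorem \ref{index}). The main result is Theorem \ref{action}. For a natural class of holomorphic functions $f$ it states that
\begin{gather}\label{main}
 \sum_\lambda f(\lambda^2/\Lambda^2)\sim \frac{(-\I)^k}{(4\pi)^{n/2}}
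 \sum_{j\geq0} f_{n/2-j}\,\Lambda^{n-2j}\int_M \tr\, u_j(D^2)\sqrt{|g|}\,dx
\end{gather}
as $\Lambda\to\infty$, where the $f_s$ are moments of $f$ and the $u_j$ are the usual heat coefficients, formed with the indefinite metric. Up to the factor $(-\I)^k$ this is the formula of Chamseddine and Connes. No symmetry or analyticity of the metric is assumed, and gauge and Higgs fields are allowed. The hypothesis is stable under perturbation. In Lorentzian signature it restricts neither the topology, if $n\geq4$ (Theorem \ref{homotopy}), nor the geometry of a spatially compact spacetime during a finite time (Theorem \ref{slab}).

Several ideas are borrowed. The escape function is constructed as in the work of Ma\~n\'e and Lewowicz \cite{Ma,Le}, and Colin de Verdi\`ere \cite{CdV} used such functions for operators of order zero. Sobolev spaces of variable order are a known way to produce discrete spectra for non-elliptic operators (see \cite{FRS,FS,Va}). The Wick rotation limit resembles the viscosity limits of \cite{DZ,GZ}, and Wick rotation is used in \cite{Am} to compute indices on asymptotically stationary spacetimes. The main new step is the passage from discreteness to trace asymptotics. We conjugate $D^2$ formally, to finite order, by the exponential of a quantized escape function, a device from Mourre theory \cite{JMP}. This makes the operator elliptic, while it changes traces only to arbitrarily high order in the deformation parameter.

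Sections 2--4 provide the notation, the dynamical preliminaries and the basic estimate. The main theorems are proved in sections 5 and 6, and the examples are constructed in section 7.

\section{Dirac type operators and Wick rotation}

Throughout, $M$ is a closed connected manifold of dimension $n$ with a smooth metric $g$ that has $k$ negative directions, $0<k<n$. We put $p(x,\xi)=g(\xi,\xi)$. Let $D$ be an operator of Dirac type on a complex vector bundle $E$. Thus $D$ is a first order differential operator whose principal symbol satisfies $\sigma(\xi)^2=p(x,\xi)$. We write $P=D^2$. The main example is the spin Dirac operator, for which $\I^kD$ is the Krein-selfadjoint operator of \cite{St}. Twisting it and adding terms of order zero gives the operators of almost commutative geometry.

A spacelike reflection is an isometric involution $r$ of $TM$ such that $g^r=g(\cdot,r\,\cdot)$ is Riemannian. Given $r$, choose a hermitian structure on $E$ with $\sigma(\xi)^*=\sigma(r\xi)$. On the spinor bundle the scalar products defined by the admissible fundamental symmetries are of this kind (\cite{St}, sections 5 and 6). Let $D^*$ be the formal adjoint.

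\begin{definition}
The Wick rotations of $D$ are the operators $D_\varepsilon=D+\I\varepsilon D^*$ with $\varepsilon>0$.
\end{definition}

It is convenient to work with
\begin{gather}
 T_\varepsilon:=-\I D_\varepsilon^2=-\I P+\varepsilon(DD^*+D^*D)+\I\varepsilon^2(D^*)^2,\qquad\varepsilon\geq0.
\end{gather}
Its principal symbol is the scalar $-\I(1-\varepsilon^2)p+\varepsilon q$, where $q=2g^r(\xi,\xi)$. Hence $D_\varepsilon$ is elliptic for $\varepsilon>0$. The operator $D_{\mathrm{Riem}}=(1+\I)^{-1}D_1$ is symmetric and of Dirac type for $g^r$. It is the Wick rotation considered in \cite{DPR}.

We recall the elliptic trace expansion (see \cite{Se,Gi}). Let $T$ be a second order differential operator on $E$ with scalar principal symbol $t=t^{il}\xi_i\xi_l$, where $\re t^{il}$ is positive definite. Let $b$ be a smooth endomorphism of $E$ and $N>n/2$ an integer. As $\mu\to\infty$ in a sector $|\arg\mu|\leq\alpha<\pi/2$,
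\begin{gather}\label{seeley}
 \Tr\big(b(T+\mu)^{-N}\big)\sim\sum_{j\geq0}\frac{\Gamma(N+j-\frac n2)}{\Gamma(N)}\,c_j(b,T)\,\mu^{\frac n2-j-N},\\
 c_j(b,T)=(4\pi)^{-n/2}\int_M\tr\big(b\,u_j(T)\big)\det(t^{il})^{-1/2}dx.\nonumber
\end{gather}
The root is continued from the positive definite matrices. In local coordinates $u_j(T)$ is a universal polynomial in the jets of the coefficients of $T$ and in the entries of $(t^{il})^{-1}$, and $u_j(cT)=c^ju_j(T)$. The polynomials are the same for complex as for real $t^{il}$. Indeed, each term of the parametrix is a polynomial in $\xi$ and the jets divided by a power of $t+\mu$, and a Laplace transform reduces its $\xi$-integral to Gaussian integrals.

Thus $u_j(P)$ is defined in every signature. It is given by the same tensorial expression as in the Riemannian case, because this is an identity between rational functions of the jets. For example $u_0=1$, and $u_1(P)=-\scal/12$ for the spin Dirac operator. We put
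\begin{gather*}
 I_j(b)=\int_M\tr\big(b\,u_j(P)\big)\sqrt{|g|}\,dx .
\end{gather*}
For $T=T_\varepsilon$ and $\varepsilon\to0$ the factor $\det(t^{il})^{-1/2}$ tends to $e^{\I\pi(n-2k)/4}\sqrt{|g|}$, and $u_j(T_\varepsilon)$ tends to $(-\I)^ju_j(P)$. Therefore
\begin{gather}\label{limit}
 c_j(b):=\lim_{\varepsilon\to0}c_j(b,T_\varepsilon)=(-\I)^k\,e^{\frac{\I\pi}2(\frac n2-j)}\,(4\pi)^{-n/2}I_j(b).
\end{gather}
This says nothing about the traces themselves, since the remainder estimates in (\ref{seeley}) degenerate as $\varepsilon\to0$.

\section{Null geodesics and escape functions}

Let $|\xi|$ be the norm of a fixed Riemannian metric and $\jx=(1+|\xi|^2)^{1/2}$. For a point $\rho=(x,\xi)$ we write $|\rho|=|\xi|$.

\begin{lem}\label{escape}
Let $\varphi_\tau$ be a smooth flow on $T^*M\setminus0$ which commutes with positive dilations. Let $V$ be its generator, and let $C_0>0$ be a bound for $\big|V\log|\xi|\big|$. For a closed invariant cone $Y$ the following are equivalent.
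\begin{enumerate}
\item No orbit in $Y$ is bounded.
\item There is a smooth real function $a$ on $T^*M\setminus0$, homogeneous of degree one, with $Va\geq|\xi|$ on $Y$.
\end{enumerate}
Suppose they hold, and let $Y_+$ be the set of points of $Y$ with bounded forward orbit. Then $Y_+$ is a closed invariant cone on which $a\leq-|\xi|/C_0$. Every other orbit in $Y$ enters the set $\{a>0\}$, and $|\varphi_\tau\rho|/|\rho|$ grows exponentially as $\tau\to+\infty$, uniformly on closed subcones of $Y$ disjoint from $Y_+$. The same holds for the set $Y_-$ of points with bounded backward orbit, with $\tau$ and $a$ replaced by $-\tau$ and $-a$.
\end{lem}

\begin{proof}
Assume 1. By compactness there is $\tau_0$ such that for each $\rho\in Y$ we have $|\varphi_\tau\rho|>2|\rho|$ for some $|\tau|\leq\tau_0$. Let $t=j\tau_0$. The maximum of $|\varphi_\tau\rho|$ on $[-t,t]$ is at least $2^j|\rho|$. It is attained within distance $\tau_0$ of an end point, since otherwise it could be doubled. For a large fixed $j$ we get
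\[
 |\varphi_t\rho|+|\varphi_{-t}\rho|\geq e^{-C_0\tau_0}2^j|\rho|\geq3|\rho|,\qquad\rho\in Y .
\]
The function $a(\rho)=\int_0^t(|\varphi_\tau\rho|-|\varphi_{-\tau}\rho|)\,d\tau$ satisfies $Va=|\varphi_t\rho|+|\varphi_{-t}\rho|-2|\rho|$. This proves 2.

Assume 2 and choose $C_1$ with $|a|\leq C_1|\xi|$. Then $Va\geq|a|/C_1$ on $Y$. An orbit which meets $\{a>0\}$ therefore grows exponentially forward, and one which meets $\{a<0\}$ grows exponentially backward. Since $a$ is strictly increasing along orbits, this proves 1. If $a\leq0$ on the whole forward orbit of $\rho$, then
\[
 -a(\rho)\geq\int_0^\infty|\varphi_\tau\rho|\,d\tau\geq|\rho|/C_0 .
\]
Applied to $\varphi_\tau\rho$ this gives $|\varphi_\tau\rho|\leq C_0|a(\rho)|$ for $\tau\geq0$. Hence $Y_+$ is the closed set on which $a\circ\varphi_\tau\leq0$ for all $\tau\geq0$. On a closed cone disjoint from $Y_+$, compactness and monotonicity give one time $\tau$ with $a\circ\varphi_\tau\geq c|\xi|$, $c>0$. The uniform growth follows.
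\end{proof}

Let $\Sigma=\{p=0\}\subset T^*M\setminus0$ and let $H_p=\partial_\xi p\,\partial_x-\partial_xp\,\partial_\xi$. The integral curves of $H_p$ in $\Sigma$ are the affinely parametrized null geodesics.

\begin{definition}
We call $(M,g)$ totally null incomplete if no null geodesic is defined on all of $\rz$. We denote by $\Sigma_+$ the set of points of $\Sigma$ whose integral curve exists for all positive times.
\end{definition}

We apply Lemma \ref{escape} to $Y=\Sigma$ and $V=|\xi|^{-1}H_p$. The affine parameter is $\int|\varphi_\tau\rho|^{-1}d\tau$. Bounded half-orbits are therefore complete, and exponentially growing ones are incomplete. Hence $g$ is totally null incomplete if and only if there is a function $a$, homogeneous of degree one, with
\begin{gather}\label{Ha}
 H_pa\geq|\xi|^2\quad\textrm{on }\Sigma ,
\end{gather}
and in this case $\Sigma_+=Y_+$. Condition (\ref{Ha}) shows that the property is conformally invariant and open in the $C^1$-topology.

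\emph{From here to the end of section 6 we assume that $(M,g)$ is totally null incomplete.} We fix $a$, $C_0$ and $C_1$ as above, and put $\kappa=a/|\xi|$ and $\delta=1/(2C_0)$. Then $\kappa\leq-2\delta$ on $\Sigma_+$, and
\[
 V\kappa\geq1-C_0|\kappa|>0\quad\textrm{on }\Sigma\cap\{|\kappa|\leq\delta\}.
\]
Choose a smooth function $\beta$ with $\beta=0$ on $(-\infty,-\delta]$, $\beta=1$ on $[\delta,\infty)$ and $\beta'>0$ in between. Choose a smooth positive function $\varrho$, homogeneous of degree one, which equals $|a|$ where $|\kappa|\geq\delta/2$. For a pair $\ell=(\ell_+,\ell_-)$ of positive numbers let
\[
 m=\ell_+\beta(\kappa)-\ell_-(1-\beta(\kappa)),
\]
and let $G$ be a smooth real function on $T^*M$ which equals $m\log\varrho$ for large $|\xi|$.

\begin{lem}\label{weight}
There is a constant $C_\ell$ such that for large $|\xi|$
\[
 H_pG\geq\frac{\min\ell_\pm}{2C_1}\,|\xi|-C_\ell\,\frac{|p|}{|\xi|}\log|\xi| .
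\]
\end{lem}

\begin{proof}
We have $VG=(Vm)\log\varrho+mV\log\varrho$, where $Vm$ and $mV\log\varrho$ are smooth and homogeneous of degree zero. Consider first points of $\Sigma$. There $Vm\geq0$, with strict inequality if $|\kappa|<\delta$. If $|\kappa|\geq\delta$, then $mV\log\varrho=m\,Va/a\geq\min\ell_\pm/C_1$. By compactness $Vm$ has a positive lower bound on the part of $\Sigma$ where $mV\log\varrho\leq\min\ell_\pm/(2C_1)$. This gives the claim on $\Sigma$. Since $0$ is a regular value of $p$ on the cosphere bundle, the direction of any covector is within distance $O(|p|/|\xi|^2)$ of a null direction. Comparison with the null covector in that direction which has the same value of $\varrho$ gives the general case.
\end{proof}

\section{Weighted spaces and the basic estimate}

\subsection{Sobolev spaces of variable order}

We denote by $\Psi^l$ the pseudodifferential operators on $E$ of order $l$ and type $(1,0)$, and put $\Psi^{l+}=\bigcap_{l'>l}\Psi^{l'}$. We fix a quantization $\Op$ by charts and trivializations with $\Op(1)=1$. The norm of the Sobolev space $H^s$ is $\Vert\cdot\Vert_s$. For the calculus and the sharp G\aa rding inequality for systems see \cite{Ho}, chapter 18.

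There is an elliptic operator $W$ of variable order $m$ with principal symbol $e^G$ which is invertible on smooth sections and on distributions (see the appendix of \cite{FRS}). We define the Hilbert spaces
\[
 X^s=X^s_\ell=W^{-1}H^s .
\]
They consist of the distributions which have Sobolev regularity $m+s$ microlocally. Smooth sections are dense in them, and they shrink when $m$ increases. Since $e^{-G}\partial_x^{i}\partial_\xi^{j}e^G$ is a symbol of every order greater than $-|j|$, the composition formula gives
\begin{gather}
 WYW^{-1}-Y\in\Psi^{(l-1)+}\quad\textrm{for }Y\in\Psi^l,\label{conj1}\\
 WPW^{-1}=P+\I\,\Op(H_pG)\mod\Psi^{0+}.\label{conj2}
\end{gather}
The first statement is uniform on bounded subsets of $\Psi^l$. In particular such subsets act boundedly from $X^s$ to $X^{s-l}$.

\subsection{A second deformation}

Let $\mu$ be a complex parameter with $|\mu|\geq1$ and put $h=|\mu|^{-1/2}$. Choose a real $\psi\in C_0^\infty(-1,1)$ which equals one near zero, and set
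\[
 a_h=(1-\psi(h|\xi|))\,a,\qquad A=\Op(a_h).
\]
The operators $A$ are bounded in $\Psi^1$ uniformly in $h$, and their principal symbols are scalar. Hence $\ad_A=[A,\cdot\,]$ maps bounded subsets of $\Psi^l$ to bounded subsets of $\Psi^l$, uniformly in $h$. If $Y$ has scalar principal symbol $y$, then $\ad_AY$ has scalar principal symbol $\I H_ya_h$. For an integer $L\geq1$ and $\theta\geq0$ we define
\begin{gather}
 Y^\theta=\sum_{j=0}^L\frac{\theta^j}{j!}\,\ad_A^jY .
\end{gather}
This is the Taylor polynomial of the formal expression $e^{\theta A}Ye^{-\theta A}$. We write $\nu=\varepsilon+\theta$. By (\ref{Ha}) we can fix $K,c>0$ such that
\begin{gather}\label{K}
 H_pa+Kp^2\jx^{-2}\geq c\jx^2\quad\textrm{for }|\xi|\geq1 .
\end{gather}

\begin{pro}\label{basic}
There is $\ell_0$ with the following property. Let $\ell_\pm\geq\ell_0$, $L\geq1$ and $\alpha<\pi/2$. Then there are $\nu_0,\mu_0,C>0$ such that for
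\[
 \varepsilon,\theta\geq0,\quad\nu\leq\nu_0,\quad|\mu|\geq\mu_0,\quad|\arg\mu|\leq\alpha,\quad s\in\{-1,0,1\}
\]
and $f\in X^s$ the equation $(T_\varepsilon^\theta+\mu)u=f$ has a unique solution $u\in X^{s+1}$. It satisfies $\Vert u\Vert_{X^{s+1}}\leq C\Vert f\Vert_{X^s}$.
\end{pro}

\begin{proof}
Let $W_s=(1+\nabla^*\nabla)^{(2s+1)/4}W$ and $S=W_sT_\varepsilon^\theta W_s^{-1}$, where $\nabla^*\nabla$ is a Riemannian connection Laplacian. We have to invert $S+\mu$ from $H^{-1/2}$ to $H^{1/2}$. Write $S=\sum\varepsilon^i\theta^jS_{ij}$. This is a finite sum, and the $S_{ij}$ are bounded in $\Psi^2$ uniformly in $h$. By (\ref{conj1}) and (\ref{conj2}),
\begin{gather*}
 S_{00}=-\I P+\Op\big(H_pG+(s+\tfrac12)H_p\log\jx\big)\mod\Psi^{0+},\\
 S_{10}=\Op(q),\qquad S_{01}=\Op(H_pa_h)\qquad\textrm{modulo bounded families in }\Psi^{3/2}.
\end{gather*}
Let $B_0$ and $B_1$ be the symmetric parts of $\Op(p\jx^{-5/2})$ and $\Op(p\jx^{-2})$. Put
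\[
 B=\eta B_0+K\theta B_1,\qquad Z=(1+\I B)(S+\mu).
\]
We take $\eta>0$ and $\nu_0$ so small that $\Vert B\Vert\leq\frac12\cos\alpha$ on $L^2$.

{\bf First step:} We show that
\begin{gather}\label{coercive}
 \re\langle Zu,u\rangle\geq c\Vert u\Vert_{1/2}^2
\end{gather}
for smooth $u$. The term $(1+\I B)\mu$ contributes at least $\frac12\cos\alpha\,|\mu|\,\Vert u\Vert_0^2$. We sort the terms of $(1+\I B)S$ by their degree in $(\varepsilon,\theta)$.

The symmetric part of the term of degree zero has, modulo $\Psi^{(1/2)+}$, the symbol
\begin{gather}\label{zero}
 \eta p^2\jx^{-5/2}+H_pG+y .
\end{gather}
Here the hermitian symbol $y$ of order one comes from $\frac{\I}2(P^*-P)$ and from $(s+\frac12)H_p\log\jx$. Thus $y\geq-C_2\jx$, with $C_2$ independent of $\ell$, $L$ and $\alpha$. We set $\ell_0=2C_1(C_2+2)$. For large $|\xi|$ we have
\[
 C_\ell\,\frac{|p|}{|\xi|}\log|\xi|\leq\eta p^2\jx^{-5/2}+C|\xi|^{1/2}\log^2|\xi| ,
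\]
so Lemma \ref{weight} shows that (\ref{zero}) is at least $\jx$ for large $|\xi|$. The sharp G\aa rding inequality in order $3/2$ and interpolation bound the contribution of this term from below by $c\Vert u\Vert_{1/2}^2-C\Vert u\Vert_0^2$.

Modulo $\nu$ times a bounded family in $\Psi^{3/2}$ the terms of degree one are
\[
 \varepsilon\,\Op(q)+\theta\,\Op\big(H_pa_h+Kp^2\jx^{-2}\big).
\]
Let $\psi_1\in C_0^\infty(\rz)$ be non-negative and equal to one on $[0,1]$. By (\ref{K}),
\[
 H_pa_h+Kp^2\jx^{-2}+C\jx^2\psi_1(h|\xi|)\geq c\jx^2 .
\]
These symbols are bounded of order two uniformly in $h$, and $\Op(\jx^2\psi_1(h|\xi|))$ has norm $O(h^{-2})=O(|\mu|)$ on $L^2$. By the sharp G\aa rding inequality the terms of degree one contribute at least $c\nu\Vert u\Vert_1^2-C\nu|\mu|\Vert u\Vert_0^2$.

The terms of higher degree contribute $O(\nu^2)\Vert u\Vert_1^2$. Altogether $\re\langle Zu,u\rangle$ is at least
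\[
 c\Vert u\Vert_{1/2}^2+(c\nu-C\nu^2)\Vert u\Vert_1^2+\big(\tfrac12\cos\alpha\,|\mu|-C\nu|\mu|-C\big)\Vert u\Vert_0^2 .
\]
This gives (\ref{coercive}) if $\nu_0$ is small and $\mu_0$ is large.

{\bf Second step:} By (\ref{coercive}) we have $\Vert u\Vert_{1/2}\leq C\Vert Z^*u\Vert_{-1/2}$ for smooth $u$. Given $f\in H^{-1/2}$, the Hahn--Banach theorem yields $u\in H^{1/2}$ with $Zu=(1+\I B)f$ and $\Vert u\Vert_{1/2}\leq C\Vert f\Vert_{-1/2}$. The operator $1+\I B$ is elliptic and injective on smooth sections, hence injective on distributions. So $(S+\mu)u=f$.

For uniqueness let $u\in H^{1/2}$ and $(S+\mu)u=0$, and put $J_t=\Op(\psi(t|\xi|))$. As $t\to0$ the commutators $[S,J_t]$ are bounded in $\Psi^1$ and tend to zero on smooth sections. Hence $(S+\mu)J_tu=[S,J_t]u\to0$ in $H^{-1/2}$. Now (\ref{coercive}) gives $J_tu\to0$, so $u=0$.
\end{proof}

From now on $\ell_\pm\geq\ell_0$, and we fix $N=n+2$. We denote the solution operator by $R_\varepsilon^\theta=R_\varepsilon^\theta(\mu)$. By uniqueness in $X^0$ it does not depend on $s$. The following consequences are uniform in the range of parameters of Proposition \ref{basic}.

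The inclusion $X^1\to X^0$ has singular values $O(j^{-1/n})$. Hence the same is true for $R_\varepsilon^\theta$ on $X^0$, and a product of $n+1$ such operators has bounded trace norm. Let $R$ and $\tilde R$ be two of them and let $Y$ range over a bounded subset of $\Psi^2$. Then $RY\tilde R$ is bounded on $X^0$ and on $X^1$. Therefore
\begin{gather}\label{tracenorm}
 R^iY\tilde R^{N+1-i}\textrm{ has bounded trace norm on }X^0\textrm{ for }1\leq i\leq N .
\end{gather}
By the resolvent identity $R_\varepsilon^\theta$ is Lipschitz continuous in $(\varepsilon,\theta)$ in the operator norms of $X^0$ and $X^1$, and $(R_\varepsilon^\theta)^N$ is Lipschitz continuous in the trace norm of $X^0$. This includes the point $\varepsilon=\theta=0$.

\section{The spectrum and the index}

\begin{definition}
Let $\F$ be the space of distributional sections $u$ of $E$ with $\WF(u)\subset\Sigma_+$. The Feynman spectrum of $D$ is the set of eigenvalues of $D:\F\to\F$. The multiplicity of $\lambda$ is the dimension of $\bigcup_j\ker(D-\lambda)^j$ in $\F$.
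\end{definition}

The name refers to the $\I\varepsilon$-prescription in the second part of the next theorem. Eigenvalues are always counted with algebraic multiplicity.

\begin{theorem}\label{spectrum}
Let $D$ be of Dirac type on a closed totally null incomplete manifold.
\begin{enumerate}
\item The number of Feynman eigenvalues with $|\lambda|\leq\Lambda$ is finite, and it is $O(\Lambda^{2n})$ as $\Lambda\to\infty$. For each $\eta>0$ all but finitely many satisfy $-\eta<\arg\lambda^2<\pi+\eta$. If $\lambda$ is not an eigenvalue, then $D-\lambda$ is bijective on $\F$.
\item Let $D_\varepsilon$ be the Wick rotations for any spacelike reflection. Suppose that no Feynman eigenvalue has modulus $\Lambda$. Then the eigenvalues of $D_\varepsilon$ on $L^2$ in the disc $|\lambda|<\Lambda$ converge, as $\varepsilon\to0$ and with multiplicities, to the Feynman eigenvalues in this disc.
\end{enumerate}
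\end{theorem}

\begin{proof}
Consider $P$ on $X^0_\ell$ with its maximal domain. By Proposition \ref{basic} the operator $-\I P+\mu$ has the compact inverse $R_0^0(\mu)$ for large $\mu>0$. So $(P-z)^{-1}$ is meromorphic on $\cz$, and the Riesz projections $\Pi_z$ have finite rank. Suppose that $\ell_+'\geq\ell_+$ and $\ell_-'\leq\ell_-$. Then $X^0_{\ell'}\subset X^0_\ell$, and the two resolvents agree on the smaller space for $z=-\I\mu$ with $\mu$ large. By continuation they agree for all $z$, and so do their Laurent coefficients. Any two of our spaces lie in a third. The Laurent coefficients therefore act on
\[
 \X=\bigcup_{\ell_-}\bigcap_{\ell_+}X^0_\ell .
\]
The range $\mathcal{E}_z$ of $\Pi_z$ is the image of the smooth sections, because these are dense. Hence it is independent of $\ell$ and lies in $\X$.

Since $m=-\ell_-$ near $\Sigma_+$, we have $\F\subset\X$. We claim that
\begin{gather}\label{reg}
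 u\in\X,\quad(P-z)u\in\F\quad\Rightarrow\quad u\in\F .
\end{gather}
The operator $P$ has a real scalar principal symbol. By elliptic regularity and propagation of singularities (see \cite{De} for systems) the set $\WF(u)\setminus\Sigma_+$ is a union of orbits in $\Sigma\setminus\Sigma_+$. Each such orbit enters $\{\kappa>0\}$ by Lemma \ref{escape}. On this set $m\to\infty$ as $\ell_+\to\infty$, so it does not meet $\WF(u)$. This proves (\ref{reg}).

Since $P-z$ is nilpotent on $\mathcal{E}_z$, repeated use of (\ref{reg}) gives $\mathcal{E}_z\subset\F$. Thus
\begin{gather}\label{fitting}
 \F=\mathcal{E}_z\oplus\F_z,\qquad\F_z=\F\cap\ker\Pi_z .
\end{gather}
Every element of $\F$ is in the domain of $P$ on some $X^0_\ell$, so $P-z$ maps $\F_z$ injectively into itself. For $f\in\F_z$ the constant Laurent coefficient of the resolvent gives a solution $u\in\X\cap\ker\Pi_z$ of $(P-z)u=f$, and $u\in\F_z$ by (\ref{reg}). So $P-z$ is bijective on $\F_z$. The summands in (\ref{fitting}) are the kernel and the range of a high power of $P-z$, and hence they are invariant under $D$.

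Now take $z=\lambda^2$. Then $D-\lambda$ is bijective on $\F_z$, because $(D-\lambda)(D+\lambda)$ is. The finite dimensional space $\mathcal{E}_z$ is the sum of the generalized eigenspaces of $D$ for the square roots of $z$. Thus $D-\lambda$ is bijective if it is injective. Moreover the numbers $\lambda^2$, with $\lambda$ in the Feynman spectrum, are the eigenvalues of $P$ on $X^0$, with multiplicities. Weyl's product inequality between eigenvalues and singular values shows that the $j$-th eigenvalue of $R_0^0(\mu)$ is $O(j^{-1/n})$. This gives the bound on the counting function. The statement about $\arg\lambda^2$ follows from Proposition \ref{basic}, since $\alpha<\pi/2$ is arbitrary.

For $\varepsilon>0$ the operator $D_\varepsilon^2$ is elliptic. Its generalized eigenvectors are smooth, so they are the same in $X^0$, $X^1$ and $L^2$. Let $\Pi^\varepsilon$ and $\Pi$ be the Riesz projections of $D_\varepsilon^2$ and $P$ for the disc $|z|<\Lambda^2$. The compact operators $R_\varepsilon^0(\mu)$ converge to $R_0^0(\mu)$ in the norms of $X^0$ and $X^1$. Hence $\Pi^\varepsilon\to\Pi$ in these norms. Let $(e_i)$ be a basis of the range of $\Pi$, which lies in $X^1$. For small $\varepsilon$ the vectors $\Pi^\varepsilon e_i$ form a basis of the range of $\Pi^\varepsilon$, and $D_\varepsilon\Pi^\varepsilon e_i\to De_i$ in $X^0$. So the matrix of $D_\varepsilon$ in this basis converges to the matrix of $D$. This proves 2.
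\end{proof}

Suppose now that $E=E^+\oplus E^-$ is graded by a selfadjoint involution $\chi$ which anticommutes with $D$. Then $\F=\F^+\oplus\F^-$.

\begin{theorem}\label{index}
On a closed totally null incomplete manifold the operator $D^+:\F^+\to\F^-$ has finite dimensional kernel and cokernel, and
\[
 \mathrm{ind}\,D^+=\mathrm{ind}\,D_{\mathrm{Riem}}^+ .
\]
In particular, let $M$ be an oriented, time-oriented spin manifold of even dimension, and let $D$ be the Dirac operator twisted by a bundle $E'$. With the sign of $\chi$ chosen as in the Riemannian index formula,
\[
 \mathrm{ind}\,D^+=\int_M\hat A(M)\,\mathrm{ch}(E').
\]
\end{theorem}

\begin{proof}
The decomposition (\ref{fitting}) for $z=0$ is invariant under $\chi$, and $D$ is bijective on $\F_0$. Hence kernel and cokernel are finite dimensional, and $\mathrm{ind}\,D^+=\Tr(\chi\Pi_0)$. Choose $\Lambda$ in the preceding proof so small that $\Pi=\Pi_0$. The operator $D_\varepsilon$ is bijective on the smooth sections in $\ker\Pi^\varepsilon$, so $\mathrm{ind}\,D_\varepsilon^+=\Tr(\chi\Pi^\varepsilon)$. The right hand side converges to $\Tr(\chi\Pi_0)$. The left hand side is constant for $0<\varepsilon\leq1$ by ellipticity. In the spin case $D_{\mathrm{Riem}}$ has the principal symbol of the twisted Dirac operator of $g^r$, and the Atiyah--Singer theorem applies to it.
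\end{proof}

\section{The spectral action}

\subsection{The trace of the resolvent}

Fix a smooth endomorphism $b$ of $E$, a pair $\ell$ and an angle $\alpha<\pi/2$. In the range of parameters of Proposition \ref{basic} we define
\[
 F(\varepsilon,\theta,\mu)=\Tr_{X^0}\big(b^\theta R_\varepsilon^\theta(\mu)^N\big).
\]
This function is continuous in $(\varepsilon,\theta)$. Write $\mu=h^{-2}\omega$ with $|\omega|=1$. All estimates below are uniform in $\omega$. The constants may depend on $L$, and we decrease $\nu_0$ when necessary.

We use the semiclassical calculus (see \cite{Zw}, chapter 14) with the quantization $\Op_h(y)=\Op(y(x,h\xi))$. By homogeneity $A=h^{-1}\Op_h(\hat a)$, where $\hat a=(1-\psi(|\xi|))a$ is a smooth scalar symbol of order one. Hence $h^2T_\varepsilon^\theta$ and $b^\theta$ are polynomials in $(\varepsilon,\theta)$ whose coefficients are semiclassical operators of orders two and zero, with complete symbol expansions in powers of $h$. The semiclassical principal symbol of $h^2T_\varepsilon^\theta$ is the scalar
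\[
 t=-\I p+\varepsilon q+\theta H_p\hat a+O(\nu^2\jx^2).
\]
By (\ref{K}),
\[
 \re\big[(1+\I K\theta p\jx^{-2})(t+\omega)\big]\geq(c\nu-C\nu^2)\jx^2+\cos\alpha-C\nu .
\]
For small $\nu_0$ we conclude that
\begin{gather}\label{elliptic}
 |t+\omega|\geq c\,\nu\jx^2 .
\end{gather}
In particular $T_\varepsilon^\theta$ is elliptic for $\nu>0$, even if $\varepsilon=0$, and then $R_\varepsilon^\theta\in\Psi^{-2}$. An operator of order less than $-n$ has the same trace on $X^0$ and on $L^2$, as one sees by approximating it by smoothing operators. So for $\nu>0$ we may compute $F$ on $L^2$.

\begin{lem}\label{invariance}
We have $|F(\varepsilon,\theta,\mu)-F(\varepsilon,0,\mu)|\leq C\theta^{L+1}$, uniformly in $\varepsilon\geq0$ and $\mu$.
\end{lem}

\begin{proof}
Let $\theta>0$ and $R=R_\varepsilon^\theta$. The derivation $\partial=\partial_\theta-\ad_A$ satisfies
\[
 \partial Y^\theta=-\frac{\theta^L}{L!}\,\ad_A^{L+1}Y,\qquad\partial R=-R\,(\partial T_\varepsilon^\theta)\,R .
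\]
The operator $b^\theta R^N$ has order $-2N<-n-1$, so its commutator with $A$ has trace zero. Therefore
\[
 \partial_\theta F=\Tr\,\partial(b^\theta R^N)=\frac{\theta^L}{L!}\,\Tr\Big(\sum_{i=1}^Nb^\theta R^i(\ad_A^{L+1}T_\varepsilon)R^{N+1-i}-(\ad_A^{L+1}b)R^N\Big).
\]
The last trace, computed on $X^0$, is uniformly bounded by (\ref{tracenorm}). We integrate in $\theta$ and use the continuity of $F$ at $\theta=0$.
\end{proof}

We now put
\[
 \Phi(\varepsilon,\theta,h)=h^{n-2N}F(\varepsilon,\theta,h^{-2}\omega)=h^n\,\Tr\big(b^\theta(h^2T_\varepsilon^\theta+\omega)^{-N}\big),
\]
and we suppress $\omega$ in the notation.

\begin{lem}\label{parametrix}
For every integer $J\geq0$ there is an integer $d\geq1$, which depends only on $J$ and $n$ and not on $L$, such that
\[
 \Big|\Phi(\varepsilon,\theta,h)-\sum_{l=0}^J\gamma_l(\varepsilon,\theta)h^l\Big|\leq C\nu^{-d}h^{J+1}\qquad\textrm{for }0<h\leq\nu^d,\ \nu\leq\nu_0 .
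\]
The functions $\gamma_l$ are independent of $h$ and continuous on the set $\nu>0$.
\end{lem}

\begin{proof}
Let $J'=J+n+1$. The first $J'$ steps of the elliptic parametrix construction give an operator $Q=\sum_{l<J'}h^l\Op_h(e_l)$ with
\[
 (h^2T_\varepsilon^\theta+\omega)Q=1-h^{J'}Z .
\]
Here $e_0=(t+\omega)^{-1}$, the symbol $e_l$ has order $-2-l$, and $Z$ has order $-J'$. Each step consists of differentiations, multiplications by uniformly bounded symbols, and a division by $t+\omega$. By (\ref{elliptic}) every seminorm of $e_l$ and of $Z$ is therefore bounded by a constant times a power of $\nu^{-1}$. The exponent depends only on $J$, $n$ and the order of the seminorm. The integer $L$ enters only through the constant.

The norms of $Q$ and $Z$ on $L^2$, and $h^n$ times the trace norm of $Z$, are bounded by seminorms of an order depending only on $n$. Thus for $d$ large, $\nu_0$ small and $h\leq\nu^d$ we have $\Vert h^{J'}Z\Vert\leq\frac12$. The identity
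\[
 (h^2T_\varepsilon^\theta+\omega)^{-1}-Q=h^{J'}QZ(1-h^{J'}Z)^{-1}
\]
then shows that $(h^2T_\varepsilon^\theta+\omega)^{-N}-Q^N$ has trace norm $O(\nu^{-d}h^{J+1})$. Finally we expand the symbol of $b^\theta Q^N$ up to $h^J$ in local charts. The remainder is $h^{J+1}$ times an operator of order at most $-2N<-n$, and each of its seminorms is controlled by finitely many seminorms of the $e_l$. The trace is $(2\pi h)^{-n}$ times the integral of the trace of the symbol. This gives the expansion after one more increase of $d$. The $\gamma_l$ are continuous by dominated convergence.
\end{proof}

\begin{theorem}\label{resolvent}
Let $D$ be of Dirac type on a closed totally null incomplete manifold, and let $b$ be a smooth endomorphism of $E$. As $\mu\to\infty$ in any sector $|\arg\mu|\leq\alpha<\pi/2$,
\[
 \Tr_{X^0}\big(b(-\I D^2+\mu)^{-N}\big)\sim\sum_{j\geq0}\frac{\Gamma(N+j-\frac n2)}{\Gamma(N)}\,c_j(b)\,\mu^{\frac n2-j-N},
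\]
where the $c_j(b)$ are the local invariants (\ref{limit}).
\end{theorem}

\begin{proof}
For $\theta=0$ and fixed $\varepsilon>0$ the coefficients $\gamma_l(\varepsilon,0)$ are determined by (\ref{seeley}). By (\ref{limit}) they have limits $\gamma_l^0$ as $\varepsilon\to0$, namely
\[
 \gamma_{2j}^0=\frac{\Gamma(N+j-\frac n2)}{\Gamma(N)}\,c_j(b)\,\omega^{\frac n2-j-N},\qquad\gamma^0_{2j+1}=0 .
\]
It suffices to show for every $J$ that
\begin{gather}\label{goal}
 \Phi(0,0,h)=\sum_{l=0}^J\gamma_l^0h^l+O(h^{J+1/2}).
\end{gather}
Take $d$ from Lemma \ref{parametrix}, and then choose $L=2d(J+1+2N)$. Let $\theta>0$ and $\varepsilon\geq0$ be small, and let $\frac12\theta^{2d}\leq h\leq\theta^{2d}$. Then
\[
 \theta^Lh^{-2N}=O(h^{J+1}),\qquad h\leq(\theta/2)^d,\qquad\theta^{-d}\leq h^{-1/2}.
\]
Lemmas \ref{invariance} and \ref{parametrix} therefore give
\begin{gather}\label{both}
 \Phi(\varepsilon,0,h)=\sum_{l=0}^J\gamma_l(\varepsilon,\theta')h^l+O(h^{J+1/2})\qquad\textrm{for }\theta'=\theta\textrm{ and }\theta'=\theta/2 ,
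\end{gather}
uniformly in $\varepsilon$. The difference of the two sums is a polynomial in $h$ of degree at most $J$ which is $O(\theta^{2d(J+1/2)})$ on $[\frac12\theta^{2d},\theta^{2d}]$. We rescale this interval to $[\frac12,1]$ and use that all norms on the space of such polynomials are equivalent. This yields
\[
 |\gamma_l(\varepsilon,\theta)-\gamma_l(\varepsilon,\theta/2)|\leq C\theta^{2d(J+1/2-l)},\qquad0\leq l\leq J .
\]
For $\varepsilon>0$ the function $\gamma_l(\varepsilon,\cdot)$ is continuous at zero. Summing over $\theta,\theta/2,\theta/4,\ldots$ we obtain the same bound for $|\gamma_l(\varepsilon,\theta)-\gamma_l(\varepsilon,0)|$, with a constant independent of $\varepsilon$. Now let $\varepsilon\to0$ with $\theta>0$ fixed. We get
\[
 |\gamma_l(0,\theta)-\gamma_l^0|\leq C\theta^{2d(J+1/2-l)} .
\]
Inserting this into (\ref{both}) with $\varepsilon=0$ and $\theta'=\theta=h^{1/(2d)}$ proves (\ref{goal}).
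\end{proof}

\subsection{Sums over eigenvalues}

The test functions have to be defined where the numbers $\lambda^2$ can lie. We say that $f$ is a \emph{cutoff function} if for some $0<\eta<\pi/2$ it is holomorphic on
\[
 \{|w|<\eta\}\cup\{-\eta<\arg w<\pi+\eta\}
\]
and decays there faster than any power of $|w|$. An example is $f(w)=\exp(-\sqrt{1-\I w})$. The moments
\[
 f_s=\frac1{\Gamma(s)}\int_0^\infty f(w)\,w^{s-1}dw
\]
extend to an entire function of $s$, with $f_{-j}=(-1)^jf^{(j)}(0)$ for $j=0,1,\ldots$

\begin{theorem}\label{action}
Let $D$ be of Dirac type on a closed totally null incomplete manifold of signature $(n,k)$, and let $\lambda$ run through its Feynman spectrum.
\begin{enumerate}
\item For every cutoff function $f$ and large $\Lambda$ the sum $\sum_\lambda f(\lambda^2/\Lambda^2)$ is defined and converges absolutely. As $\Lambda\to\infty$ it has the asymptotic expansion (\ref{main}).
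\item The series $\zeta(s)=\sum_{\lambda\neq0}(\lambda^2)^{-s}$, with $-\frac\pi2<\arg\lambda^2\leq\frac{3\pi}2$, converges absolutely for $\re s>n$ and extends meromorphically to $\cz$. Its poles are simple and lie among the points $\frac n2-j$, $j=0,1,\ldots$, and
\[
 \mathop{\mathrm{res}}_{s=\frac n2-j}\zeta(s)=\frac{(-\I)^k}{(4\pi)^{n/2}\,\Gamma(\frac n2-j)}\int_M\tr\,u_j(D^2)\sqrt{|g|}\,dx .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t_\lambda=-\I\lambda^2$. By Lidskii's theorem and the proof of Theorem \ref{spectrum},
\[
 Z(\mu):=\sum_\lambda(t_\lambda+\mu)^{-N}=\Tr_{X^0}(-\I D^2+\mu)^{-N}.
\]
So $Z$ has the expansion of Theorem \ref{resolvent} with $b=1$.

The function $\phi(t)=f(\I t)$ is holomorphic on
\[
 \Omega_\eta=\{|t|<\eta\}\cup\{|\arg t|<\tfrac\pi2+\eta\}.
\]
Integration from infinity along rays gives a rapidly decaying $(N-1)$-fold primitive. Cauchy's formula for its $(N-1)$-st derivative on the boundary of $\Omega_{\eta/2}$ takes the form
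\begin{gather}\label{cauchy}
 \phi(t)=\int_{\mathcal{C}}(t+v)^{-N}\tilde\phi(v)\,dv,\qquad t\in\Omega_{\eta/4}.
\end{gather}
Here $\tilde\phi$ decays rapidly, and the contour $\mathcal{C}=-\partial\Omega_{\eta/2}$ lies in the set $|v|\geq\eta/2$, $|\arg v|\leq\frac\pi2-\frac\eta2$. Moreover $|t+v|\geq c(1+|t|)$ in (\ref{cauchy}). For large $\Lambda$ all $t_\lambda/\Lambda^2$ lie in $\Omega_{\eta/4}$, by Theorem \ref{spectrum}. The bound on the counting function gives absolute convergence, and
\[
 \sum_\lambda f(\lambda^2/\Lambda^2)=\int_{\mathcal{C}}\Lambda^{2N}Z(\Lambda^2v)\,\tilde\phi(v)\,dv .
\]
We insert the expansion of $Z$, which is uniform on $\mathcal{C}$. The coefficient of $\Lambda^{n-2j}$ is $c_j(1)$ times the value at $s=\frac n2-j$ of
\[
 \frac{\Gamma(N-s)}{\Gamma(N)}\int_{\mathcal{C}}v^{s-N}\tilde\phi(v)\,dv=\frac1{\Gamma(s)}\int_0^\infty\phi(t)\,t^{s-1}dt=e^{-\I\pi s/2}f_s .
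\]
For $0<\re s<N$ the first equality follows from (\ref{cauchy}) and the beta integral, and the second from a rotation of the contour. The outer terms agree for all $\re s<N$ by continuation. Together with (\ref{limit}) this proves 1.

For 2 we discard finitely many eigenvalues, so that the others satisfy $|t_\lambda|\geq1$ and $|\arg t_\lambda|\leq3\pi/4$. This changes $\zeta$ by an entire function. It changes $Z$ into a function $Z'$ which is bounded on $[0,\infty)$ and whose expansion has additional terms $\mu^{-N-l}$, $l=0,1,\ldots$ For $n<\re s<N$ the sum over the remaining eigenvalues is
\[
 \sum t_\lambda^{-s}=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty\mu^{N-s-1}Z'(\mu)\,d\mu .
\]
The expansion continues the integral to $\re s<N$, a term $\mu^{s_0-N}$ producing the pole $(s-s_0)^{-1}$. The poles from the additional terms are cancelled by $1/\Gamma(s)$. So the residue at $s=\frac n2-j$ is $c_j(1)/\Gamma(\frac n2-j)$. Since $(\lambda^2)^{-s}=e^{-\I\pi s/2}t_\lambda^{-s}$, the claim follows from (\ref{limit}).
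\end{proof}

The residue at $n/2$ does not vanish, so the Feynman spectrum is infinite. For the spin Dirac operator it determines $n$, $k$ modulo four, the volume and the Einstein--Hilbert action. On a Lorentzian four-manifold (\ref{main}) begins with
\[
 \I\sum_\lambda f(\lambda^2/\Lambda^2)=\frac{f_2\,\Lambda^4}{4\pi^2}\,\mathrm{Vol}(M)-\frac{f_1\,\Lambda^2}{48\pi^2}\int_M\scal\sqrt{|g|}\,dx+O(1).
\]

\section{Totally null incomplete manifolds}

\begin{exa}
Let $g_0$ be the flat metric of signature $(n,k)$ on $\rz^n$, and let $|x|$ be the Euclidean norm. The metric $|x|^{-2}g_0$ descends to the quotient $S^{n-1}\times S^1$ of $\rz^n\setminus0$ by $x\mapsto2x$. Its null geodesics are pieces of straight lines $x_0+tv$, with affine parameter $\int|x_0+tv|^{-2}dt$. Each of them has an end at infinity, where this integral converges. So there are totally null incomplete spin manifolds of every indefinite signature. For $n=2$ this is the Clifton--Pohl torus.
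\end{exa}

In Lorentzian signature there are many more examples. Recall that every orbit of a Morse--Smale vector field tends in both directions to one of finitely many hyperbolic zeros or closed orbits, and that the stable and unstable manifolds of these meet transversally. We use two existence theorems. Every closed manifold carries a Morse--Smale gradient field \cite{Sm}. On a closed manifold of dimension at least four every nowhere vanishing vector field is homotopic, through such fields, to a Morse--Smale field \cite{As}.

\begin{theorem}\label{homotopy}
Every time-orientable Lorentzian metric on a closed manifold of dimension $n\geq4$ is homotopic to a totally null incomplete one.
\end{theorem}

\begin{proof}
Let $Z$ be a nowhere vanishing Morse--Smale field homotopic to a timelike field, and let $w(x,\xi)=\xi(Z)$. The flow of $H_w$ is the lift of the flow of $Z$, and it preserves the cone $Y=\{w=0\}$. A vector tangent to a stable manifold tends to zero modulo $Z$ under the forward flow. Its pairing with a transported covector is constant. Hence a covector in $Y$ with bounded forward orbit annihilates the tangent space of the stable manifold through its base point. The same holds for backward orbits and unstable manifolds. By transversality no orbit in $Y$ is bounded. Lemma \ref{escape} gives a function $a$ with $H_wa\geq|\xi|$ on $Y$.

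We may assume that $|Z|=1$. For $0<\eta<1$ the function $p=\eta^2|\xi|^2-w^2$ defines a Lorentzian metric for which $Z$ is timelike. This metric is homotopic to the given one, because their timelike vector fields are homotopic. Its null cone is the disjoint union of the closed cones $w=\pm\eta|\xi|$, and on these
\[
 H_p=-2w\,(H_w\mp\eta H_{|\xi|}).
\]
For small $\eta$ both cones are close to $Y$, so $(H_w\mp\eta H_{|\xi|})a>0$ on them. A large multiple of a homogeneous function which equals $\mp a$ near the respective cone satisfies (\ref{Ha}).
\end{proof}

For instance, the connected sum of a $K3$ surface with twelve copies of $S^1\times S^3$ is spin and has Euler characteristic zero. It therefore carries totally null incomplete Lorentzian metrics. By Theorem \ref{index} their Dirac operators have index $\pm2$.

A globally hyperbolic spacetime with compact Cauchy surface $\N$ is isometric to $\rz\times\N$ with a metric $g=-\beta\,dt^2+g_t$, where $\beta$ is a positive function and the $g_t$ are Riemannian (see \cite{BeS}). After an affine change of $t$, any given compact subset lies in $[0,1]\times\N$.

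\begin{theorem}\label{slab}
For every such spacetime there is a totally null incomplete metric on $(\rz/4\zz)\times\N$ which agrees with $g$ on $[0,1]\times\N$.
\end{theorem}

\begin{proof}
By conformal invariance we may assume $\beta=1$. We modify $g_t$ outside $[0,1]$ so that it has period four. Let $c_0:\rz/4\zz\to[0,1]$ be smooth, equal to one on $[0,1]$ and supported in $(-1,2)$. Let $f$ be a diffeomorphism of $\N$ isotopic to the identity, to be chosen below. It is generated by a time dependent vector field $Z_t$ supported in $2<t<3$. For $0<\eta<1$ put $c_\eta=\eta+(1-\eta)c_0$ and define a metric by
\[
 p=-(\xi_0+\xi(Z_t))^2+c_\eta(t)^2|\xi|_{g_t}^2 ,
\]
where $\xi_0$ is dual to $t$ and $\xi\in T^*\N$. It agrees with $g$ on $[0,1]\times\N$.

Up to the sign of the covector, the null orbits parametrized by $t$ are the trajectories of the Hamiltonian $\xi(Z_t)+c_\eta(t)|\xi|_{g_t}$ on $T^*\N\setminus0$, and $-\xi_0$ is its value. Let $\Theta_\eta$ be the resulting homogeneous diffeomorphism from $t=-1$ to $t=3$. There is no bounded orbit if
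\begin{gather}\label{expand}
 \max\big(|\Theta_\eta\rho|,|\Theta_\eta^{-1}\rho|\big)>2|\rho|\qquad\textrm{for all }\rho\in T^*\N\setminus0 .
\end{gather}
The Hamiltonian is still smooth for $\eta=0$, and (\ref{expand}) is an open condition. It suffices therefore to achieve it for $\eta=0$. In this case $\Theta_0=f_*\circ\Theta$, where $f_*$ is the cotangent lift of $f$ and $\Theta$ does not depend on $f$.

Let $\phi_\tau$ be the flow of a Morse--Smale gradient field on $\N$. As in the preceding proof its lift has no bounded orbit in $Y=T^*\N\setminus0$, and the closed cones $Y_+$ and $Y_-$ of Lemma \ref{escape} lie in the conormal bundles of the stable and of the unstable manifolds. In the cosphere bundle of $\N$, which has dimension $2n-3$, these are finitely many submanifolds of dimension $n-2$. The lifts of finitely many vector fields on $\N$ span all tangent spaces of the cosphere bundle. We apply the parametric transversality theorem to the composition of their flows. Since $2(n-2)<2n-3$, we obtain a diffeomorphism $f'$ isotopic to the identity such that $\Theta'=f'_*\circ\Theta$ maps $Y_-$ into the complement of $Y_+$.

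Choose an open conic neighbourhood $U$ of $Y_-$ with $\Theta'(\overline U)\cap Y_+=\emptyset$, and put $f=\phi_\tau\circ f'$. Then $\Theta_0=(\phi_\tau)_*\circ\Theta'$. By Lemma \ref{escape}, as $\tau\to\infty$ we have $|\Theta_0\rho|/|\rho|\to\infty$ uniformly on $\overline U$, and $|\Theta_0^{-1}\rho|/|\rho|\to\infty$ uniformly outside $U$. So (\ref{expand}) holds for large $\tau$.
\end{proof}

Since total null incompleteness is an open condition, the metric can be varied freely inside the slab. For the spin Dirac operator and $n\geq3$ the residue of $\zeta$ at $\frac n2-1$ is stationary under these variations exactly when the vacuum Einstein equations hold in the slab.

\section{Outlook}

The hypothesis on null geodesics cannot simply be omitted. On the flat torus $\rz^n/\zz^n$ with the standard metric $g_0$, the standard reflection and the trivial spin structure, the eigenvalues of $D_\varepsilon^2$ are
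\[
 4\pi^2\big((1-\varepsilon^2)g_0(y,y)+2\I\varepsilon|y|^2\big),\qquad y\in\zz^n ,
\]
and infinitely many of them tend to zero with $\varepsilon$. We have not shown that the hypothesis is necessary for Theorem \ref{spectrum}. Nor do we know whether totally null incomplete metrics are dense in the $C^0$-topology, or whether Theorem \ref{homotopy} holds in higher signature.

The counting function is $O(\Lambda^{2n})$, while the first pole of $\zeta$ corresponds to the order $\Lambda^n$. Since the eigenvalues are complex, cancellations can occur in $\zeta$, and the Weyl law remains to be found. One may also hope for a trace formula which relates the Feynman spectrum to closed timelike and spacelike geodesics.

Our results cover commutative and almost commutative triples. The limit of the spectra of $D+\I\varepsilon D^*$ can be considered for other smooth semi-Riemannian spectral triples as well, and (\ref{Ha}) is the symbol of a positive commutator estimate. This suggests looking for an operator theoretic form of total null incompleteness in the noncommutative case.

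\end{document}
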